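\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{xcolor}
\definecolor{darkblue}{rgb}{0.0,0,0.7}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=darkblue]{hyperref}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mfG}{\mathfrak{G}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{M\"obius inversion for $K$-classes beyond the multiplicity-free case}
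\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of M.~Brion and A.~Knutson, the $K$-class of a multiplicity-free subvariety of a flag variety is computed by M\"obius inversion. O.~Pechenik and M.~Satriano deduced a formula for certain Grothendieck polynomials. We determine what M\"obius inversion computes for an arbitrary subvariety $X$. For each $i$, inverting the Hodge numbers $h^{0,i}$ of the general Schubert sections of $X$ gives integers of predictable sign, which refines Brion's positivity theorem. The term $i=0$ is the entire $K$-class of a resolution of $X$ exactly when the one-dimensional sections are rational, and then the normalization of $X$ has rational singularities. As an application, every Schubert polynomial $\mfS_w$ determines by M\"obius inversion a coefficientwise lower bound for the Grothendieck polynomial $\mfG_w$. The bound is exact in all degrees as soon as it is exact in degree $\ell(w)+1$.
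\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a simply connected semisimple complex group, with Borel and parabolic subgroups $B\subseteq P$. The \newword{flag variety} $G/P$ contains Schubert varieties $\Omega_v$ of dimension $\ell(v)$ and opposite Schubert varieties $\Omega^v$ of codimension $\ell(v)$. Both families are indexed by the set $W^P$ of minimal coset representatives, which carries the Bruhat order. The classes $[\Omega^v]$ form a basis of $H^\star(G/P)$, and the classes $[\cO_{\Omega^v}]$ form a basis of $K^0(G/P)$.

A basic problem is to expand the $K$-class of a subvariety $X$ in the second basis. For Richardson varieties, this is the problem of the $K$-theoretic structure constants. M.~Brion \cite{Brion02} proved that the coefficients alternate in sign if $X$ has rational singularities. Positive rules for the cohomological structure constants in type $A$ were recently given by T.~Lam \cite{Lam} and by R.~Hodges and H.~Yin \cite{HY}. It is thus natural to ask how much of the $K$-class can be read off from cohomological data.

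The answer is known when $X$ is \newword{multiplicity-free}, meaning that all Schubert coefficients of $[X]$ are $0$ or $1$. Brion \cite{Brion03} showed that such a variety has rational singularities and degenerates to a reduced union of Schubert varieties. A.~Knutson \cite{Knutson} then computed its $K$-class by M\"obius inversion. O.~Pechenik and M.~Satriano \cite{PS} used this to prove a conjecture of K.~M\'esz\'aros, L.~Setiabrata, and A.~St.~Dizier \cite{MSS}: if the Schubert polynomial $\mfS_w$ has all nonzero coefficients equal to $1$, then the Grothendieck polynomial $\mfG_w$ is given by a M\"obius function. For further developments in the multiplicity-free setting, see \cite{CCMM,EL}. For recent results on the support of $\mfG_w$ in general, see \cite{CidRuiz} and the references there.

Here we drop the multiplicity-free hypothesis. We first state the result for polynomials. Let $w$ be a permutation with no descent after position $n$, so that $\mfS_w,\mfG_w\in\Z[x_1,\dots,x_n]$. Order $\N^n$ componentwise, and put
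\[
\cP_w=\{a\in\N^n \mid a\geq b\text{ for some }b\in\supp(\mfS_w)\},\qquad I(a)=\{i\mid a-e_i\notin\cP_w\}.
\]
For $a\in\cP_w$, let $m_a$ be the smallest nonzero coefficient of $\mfS_w$ on a monomial $\xx^b$ with $b_i=a_i$ for all $i\in I(a)$. In particular, if $a\in\supp(\mfS_w)$, then $m_a$ is the coefficient $[\xx^a]\mfS_w$. Define the \newword{M\"obius polynomial}
\[
\mfM_w=\prod_{i=1}^n(1-x_i)\sum_{a\in\cP_w}m_a\xx^a .
\]
Its coefficients form the unique labelling of $\cP_w$ in which the labels weakly below $a$ sum to $m_a$. It is computed from $\mfS_w$ alone. If $\mfS_w$ is multiplicity-free, then every $m_a$ is $1$, and $\mfM_w$ is the expression conjectured in \cite{MSS}.

\begin{theorem}\label{thm:groth}
For every $w$ and every $a\in\N^n$,
\[
0\;\leq\;(-1)^{|a|-\ell(w)}[\xx^a]\mfM_w\;\leq\;(-1)^{|a|-\ell(w)}[\xx^a]\mfG_w .
\]
Moreover, $\mfG_w=\mfM_w$ if and only if the two polynomials agree in degree $\ell(w)+1$. Equality holds whenever $\mfS_w$ is multiplicity-free, and whenever $w$ has no descent after position $3$.
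\end{theorem}

The coefficients of $\mfS_w$ are unbounded in the last family.

Theorem~\ref{thm:groth} follows from two results valid in all Lie types. Let $X\subseteq G/P$ be any irreducible closed subvariety, and let $f\colon\widetilde X\to X$ be a resolution of singularities. Write
\begin{equation}\label{eq:class}
\sum_i(-1)^i[R^if_*\cO_{\widetilde X}]=\sum_{v\in W^P}c_v\,[\cO_{\Omega^v}].
\end{equation}
If $X$ has rational singularities, the left side is $[\cO_X]$. A \newword{Schubert section} of $X$ is an intersection $X\cap g\Omega_v$ with $g\in G$ general. It is empty or has pure dimension $d(v)=\ell(v)-\codim X$. Let $h^i_v$ be the Hodge number $h^{0,i}$ of a resolution of this section. Thus $h^0_v$ is its number of irreducible components, and for $d(v)=0$ this is the coefficient of $[\Omega^v]$ in $[X]$. With $\mu$ the M\"obius function of $W^P$, set
\[
c^i_v=\sum_{u\leq v}\mu(u,v)\,h^i_u .
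\]

\begin{theorem}\label{thm:signs}
For all $v$ and $i$, we have $(-1)^{d(v)-i}c_v^i\geq0$. Moreover,
\[
(-1)^{d(v)}c_v=|c_v^0|+|c_v^1|+\dots+|c_v^{d(v)}| .
\]
\end{theorem}

So Brion's positivity holds in each Hodge degree separately. The term $c_v^0$ involves only numbers of components. The next theorem says when it is the only term.

\begin{theorem}\label{thm:genus}
The following are equivalent.
\begin{itemize}
\item[(a)] Every component of every one-dimensional Schubert section of $X$ is a rational curve.
\item[(b)] We have $h_v^i=0$ for all $v$ and all $i>0$.
\item[(c)] We have $c_v=\sum_{u\leq v}\mu(u,v)h_u^0$ for all $v$.
\item[(d)] The formula in \textup{(c)} holds for all $v$ with $d(v)=1$.
\end{itemize}
If these conditions hold, then the normalization $X^\nu$ has rational singularities, and $H^i(X^\nu,L)=0$ for $i>0$ and every nef line bundle $L$ on $G/P$.
\end{theorem}

Multiplicity-free varieties satisfy (a), with all $h_v^0\leq1$ (Remark~\ref{rem:mf}), and then (c) is Knutson's formula. Unlike in Brion's theorem, $X$ itself need not be normal, as a nodal plane cubic shows. For $G/P=\bP^n$, condition (a) says that the sectional genus is zero, a classical situation (see \cite{Fujita}). Richardson varieties have rational singularities, so both theorems apply to the $K$-theoretic structure constants of every $G/P$. In particular, a product $[\cO_{\Omega^u}]\cdot[\cO_{\Omega^v}]$ is given by the formula in (c) as soon as its terms of length $\ell(u)+\ell(v)+1$ are.

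These results fall short of a positive combinatorial rule for the $K$-theoretic structure constants, since the numbers $c_v^i$ with $i>0$ are described only geometrically. We also do not give a pattern-avoidance description of the permutations with $\mfG_w=\mfM_w$.

We prove Theorem~\ref{thm:signs} in Section~\ref{sec:signs}. The proof combines Brion's use of Kawamata--Viehweg vanishing \cite{Brion02} with the additivity of Hodge--Deligne numbers, as in \cite{DK}. The term $i=0$ is the weight-zero cohomology that underlies boundary complexes \cite{Payne}. Section~\ref{sec:genus} proves Theorem~\ref{thm:genus} by sweeping with minimal parabolic subgroups, a technique that Brion used for spherical orbit closures \cite{Brion01}. Section~\ref{sec:groth} deduces Theorem~\ref{thm:groth}, passing to a product of projective spaces as in \cite{PS}. Examples appear in Section~\ref{sec:example}.

\section{Proof of Theorem~\ref{thm:signs}}\label{sec:signs}

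Let $\Omega_v^\circ\subseteq\Omega_v$ be the open Schubert cell. For general $g\in G$, put
\[
Y_v=f^{-1}(g\Omega_v),\qquad Y_v^\circ=f^{-1}(g\Omega_v^\circ),\qquad\text{so that}\qquad Y_v=\bigsqcup_{u\leq v}Y_u^\circ .
\]
The map $G\times\widetilde X\to G/P$ given by $(g,x)\mapsto g^{-1}f(x)$ is smooth, and Schubert varieties have rational singularities. Restricting to a general fiber over $G$ gives the following standard facts (cf.~\cite{Brion02}), simultaneously for all $v$:
\begin{itemize}
\item[(i)] $Y_v$ is empty or has pure dimension $d(v)$; it has rational singularities; and $Y_v^\circ$ is smooth and dense in it;
\item[(ii)] the map $Y_v\to X\cap g\Omega_v$ is birational;
\item[(iii)] $Lf^*\cO_{g\Omega_v}=\cO_{Y_v}$.
\end{itemize}
By (i) and (ii), we have $h_v^i=\dim H^i(Y_v,\cO)$. The Euler characteristic of $[\cO_{\Omega^u}]\cdot[\cO_{\Omega_v}]$ is $1$ if $u\leq v$, and $0$ otherwise. Hence (iii) and the projection formula give $\chi(\cO_{Y_v})=\sum_{u\leq v}c_u$. By M\"obius inversion,
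\begin{equation}\label{eq:alternating}
c_v=\sum_i(-1)^ic_v^i .
\end{equation}

We use Deligne's mixed Hodge structures \cite{Deligne,PSt}, writing $F$ for the Hodge filtration.

\begin{lemma}\label{lem:vanishing}
We have $\Gr_F^0H_c^k(Y_v^\circ)=0$ for $k\neq d(v)$.
\end{lemma}

\begin{proof}
Choose a resolution $\overline Y\to Y_v$ that is an isomorphism over $Y_v^\circ$, such that $D=\overline Y\smallsetminus Y_v^\circ$ is a simple normal crossing divisor. Then
\[
\Gr_F^0H_c^k(Y_v^\circ)\cong H^k(\overline Y,\cO(-D)).
\]
This vanishes for $k>d(v)$.

An extremal weight section of an ample line bundle on $G/P$ vanishes on $\Omega_v$ exactly along $\Omega_v\smallsetminus\Omega_v^\circ$. Its translate by $g$ pulls back to an effective divisor $A$ on $\overline Y$ with support $D$. By (ii), $A$ is nef and big on each component. For small rational $\varepsilon>0$, we have $D=\varepsilon A+\Delta$, where $\Delta$ is supported on $D$ and has coefficients in $[0,1)$. Kawamata--Viehweg vanishing \cite[\S9.1]{Lazarsfeld} gives $H^j(\overline Y,K_{\overline Y}+D)=0$ for $j>0$. The case $k<d(v)$ follows by Serre duality.
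\end{proof}

For any complex variety $V$, set
\[
e_i(V)=\sum_k(-1)^k\,h^{0,i}\big(H_c^k(V)\big),
\]
where $h^{0,i}$ denotes the Hodge number of a mixed Hodge structure. This invariant is additive over decompositions into locally closed subvarieties.

Rational singularities are Du Bois \cite{Kovacs}, so $\Gr_F^0H^k(Y_v)=H^k(Y_v,\cO)$. This space maps isomorphically to the corresponding space for a resolution of $Y_v$, so it is entirely of type $(0,k)$. Therefore
\[
(-1)^ih_v^i=e_i(Y_v)=\sum_{u\leq v}e_i(Y_u^\circ).
\]
By M\"obius inversion and Lemma~\ref{lem:vanishing},
\[
c_v^i=(-1)^ie_i(Y_v^\circ)=(-1)^{d(v)-i}\,h^{0,i}\big(H_c^{d(v)}(Y_v^\circ)\big).
\]
This has the asserted sign, and it vanishes for $i>d(v)$. Together with \eqref{eq:alternating}, this proves Theorem~\ref{thm:signs}. \qed

\section{Proof of Theorem~\ref{thm:genus}}\label{sec:genus}

By \eqref{eq:alternating}, (b) implies (c), and clearly (c) implies (d). If $d(v)=1$, then $c_v^1=h_v^1$ is the sum of the genera of the components of the smooth curve $Y_v$, and $c_v=c_v^0-c_v^1$. So (d) is equivalent to (a). It remains to show that (a) implies (b), and to prove the final assertion.

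The degrees $i<d(v)$ are controlled by a Lefschetz-type inequality.

\begin{lemma}\label{lem:lefschetz}
If $i<d(v)$, then $h_v^i\leq\sum_{u\lessdot v}h_u^i$.
\end{lemma}

\begin{proof}
Let $\partial Y=Y_v\smallsetminus Y_v^\circ=\bigcup_{u\lessdot v}Y_u$, and consider the exact sequence
\[
H_c^i(Y_v^\circ)\to H^i(Y_v)\to H^i(\partial Y).
\]
By Lemma~\ref{lem:vanishing}, $h_v^i\leq h^{0,i}(H^i(\partial Y))$. Let $Y'$ be the disjoint union of resolutions of the $Y_u$ with $u\lessdot v$. Then $Y'$ is smooth and projective and surjects onto $\partial Y$. So the kernel of $H^i(\partial Y)\to H^i(Y')$ has weights less than $i$ \cite[8.2.5]{Deligne}. Hence $h^{0,i}(H^i(\partial Y))\leq h^{0,i}(Y')$, as required.
\end{proof}

For $i=d(v)$, we show that the components of $Y_v$ are uniruled. It is not enough to know that the curves $Y_u\subset Y_v$ are rational, since they need not move in $Y_v$. We therefore also consider sections by special translates.

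The translate $g\Omega_v$ depends only on $gB$. Define
\[
\cY_v=\{(x,gB)\in\widetilde X\times G/B\mid f(x)\in g\Omega_v\}.
\]
This is a locally trivial bundle over $\widetilde X$ with irreducible fibers, so it is irreducible. Let $Z_v\subseteq G/B$ be its image, and let $p_v\colon\cY_v\to Z_v$ be the projection. Write $\delta(v)$ for the dimension of a general fiber of $p_v$. If $Z_v=G/B$, then the general fiber is $Y_v$, and $\delta(v)=d(v)$. Otherwise $Y_v$ is empty. Since $f$ is birational, $\delta(\mathrm{id})=0$.

For a simple reflection $s$, let $P_s$ be the minimal parabolic subgroup. We call the fibers of $q_s\colon G/B\to G/P_s$ the \newword{$s$-lines}.

\begin{lemma}\label{lem:sweep}
Suppose that $v,sv\in W^P$ and $sv>v$.
\begin{enumerate}
\item If $Z_v$ is not a union of $s$-lines, then $\dim Z_{sv}=\dim Z_v+1$ and $\delta(sv)=\delta(v)$. A general fiber of $p_{sv}$ is birational to a disjoint union of general fibers of $p_v$, and every general fiber of $p_v$ occurs in this way.
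\item If $Z_v$ is a union of $s$-lines, then $\delta(sv)=\delta(v)+1$. Each component of a general fiber of $p_{sv}$ is birational to a variety with a surjective map to $\bP^1$, whose general fiber is a union of components of a general fiber of $p_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $P_s\times^B\Omega_v\to\Omega_{sv}$ is proper and birational. Hence so is
\[
\cY_v\times_{G/P_s}G/B\longrightarrow\cY_{sv},\qquad((x,y),y')\mapsto(x,y').
\]
Thus $Z_{sv}=q_s^{-1}q_s(Z_v)$. Moreover, the fiber of $p_{sv}$ over a general point $y'$ is birational to $p_v^{-1}(Z_v\cap C)$, where $C$ is the $s$-line through $y'$.

In case (1), the map $Z_v\to q_s(Z_v)$ is generically finite. So $Z_v\cap C$ is a finite set of general points of $Z_v$, and every general point lies in such a set.

In case (2), $C$ is a general $s$-line in $Z_v$. Since $\cY_v$ is irreducible, every component of $p_v^{-1}(C)$ meets any given dense open subset of $\cY_v$. Taking the open set where $p_v$ is smooth, we see that every component dominates $C$.
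\end{proof}

\begin{lemma}\label{lem:climb}
For each $v$ there is $v'\in W^P$ with $Z_{v'}=G/B$ that is obtained from $v$ by a sequence of steps of type \textup{(1)} in Lemma~\ref{lem:sweep}. In particular, $d(v')=\delta(v)$.
\end{lemma}

\begin{proof}
The groups $P_s$ generate $G$. So if $Z_v\neq G/B$, then there is an $s$ for which $Z_v$ is not a union of $s$-lines. Then $\Omega_v$ is not $P_s$-stable, which forces $sv\in W^P$ and $sv>v$. Replace $v$ by $sv$ and repeat.
\end{proof}

Now assume (a). We claim that \emph{if $\delta(v)\geq1$, then every component of a general fiber of $p_v$ is uniruled}. We induct on $\ell(v)$.

If $\delta(v)=1$, then by Lemma~\ref{lem:climb} these components are birational to components of a one-dimensional Schubert section. So they are rational.

If $\delta(v)\geq2$, then $v\neq\mathrm{id}$, and we may write $v=su$ with $u\in W^P$ and $u<v$. By Lemma~\ref{lem:sweep}, $\delta(u)\geq1$, so the claim holds for $u$. In case (1) of that lemma, the components for $v$ are birational to components for $u$. In case (2), they are swept out by components for $u$. Either way they are uniruled, which proves the claim.

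A smooth projective uniruled variety has no nonzero holomorphic form of top degree. Hence $h_v^{d(v)}=0$ whenever $d(v)\geq1$. By Lemma~\ref{lem:lefschetz} and induction on $\ell(v)$, also $h_v^i=0$ for $0<i<d(v)$. This proves (b).

For the final assertion, let $L$ be a nef line bundle on $G/P$, and let $\pi\colon G/B\to G/P$ be the projection. We use the following theorem of O.~Mathieu \cite{Mathieu} (see also \cite{LS}): a nef line bundle on $G/B$ has a finite filtration by coherent subsheaves whose successive quotients are structure sheaves of Schubert varieties. Since $\pi^*L$ is homogeneous, we may translate its filtration by our general $g$.

The derived pushforward under $\pi$ of the structure sheaf of a Schubert variety is the structure sheaf of its image, and $R\pi_*\pi^*L=L$. So, in the derived category of $G/P$, the bundle $L$ is an iterated extension of sheaves $\cO_{g\Omega_v}$. By (iii), $f^*L$ is an iterated extension of sheaves $\cO_{Y_v}$. Now (b) gives
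\[
H^i(\widetilde X,f^*L)=0\qquad\text{for }i>0 .
\]
For sufficiently ample $L$, this group equals $H^0(X,R^if_*\cO_{\widetilde X}\otimes L)$, and the sheaf here is globally generated. Therefore $R^if_*\cO_{\widetilde X}=0$ for $i>0$. Since $f$ factors through the finite map $X^\nu\to X$, the variety $X^\nu$ has rational singularities. Then $H^i(X^\nu,L)=H^i(\widetilde X,f^*L)$ for every $L$, which completes the proof of Theorem~\ref{thm:genus}. \qed

\begin{remark}\label{rem:mf}
Let $N$ be the largest Schubert coefficient of $[X]$. If $\delta(u)=0$, then $\deg p_u\leq N$, because the steps in Lemma~\ref{lem:climb} do not decrease the degree. Suppose now that $\delta(v)=1$, and descend from $v$ to the identity along a reduced word. The first step of type (2) shows that each component of a general fiber of $p_v$ has gonality at most $N$. In particular, multiplicity-free varieties satisfy (a).

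They also satisfy $h_v^0\leq1$. Indeed, a nonempty $Y_v$ of positive dimension is not contained in $Y_v^\circ$, since $g\Omega_v^\circ$ is affine. By induction it contains a nonempty section $Y_u$ with $d(u)=0$, which is a single point. Monodromy fixes the component of $Y_v$ through this point. It also permutes the components transitively, because $\cY_v$ is irreducible.
\end{remark}

\section{Proof of Theorem~\ref{thm:groth}}\label{sec:groth}

Fix a large integer $r$. Let $\overline X$ be the \newword{matrix Schubert variety} of $w$ in the space of $n\times(r+1)$ matrices. Explicitly, let $\Lambda$ be the linear space of matrices whose $i$th row vanishes in the columns before $w(i)$, and let $U\subset GL_n$ be the lower unitriangular group. Then $\overline X$ is the closure of $U\Lambda$. It is normal with rational singularities \cite{Fulton}. Its $K$-polynomial for the grading by rows is $\mfG_w(1-t_1,\dots,1-t_n)$ \cite{KM}.

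Let $X\subseteq(\bP^r)^n$ be obtained by deleting the matrices with a zero row and dividing by the torus $T$ that scales the rows. Then $X$ is irreducible of codimension $\ell(w)$, and it has rational singularities.

The product $(\bP^r)^n$ is a flag variety with Bruhat poset $\{0,\dots,r\}^n$. Its Schubert varieties are $\Omega_a=\prod_i\bP^{a_i}$. Writing $x_i$ for the $K$-class of a hyperplane in the $i$th factor, we have $[\cO_{\Omega^a}]=\xx^a$ and $[\cO_X]=\mfG_w$. So the coefficients in \eqref{eq:class} are
\[
c_a=[\xx^a]\mfG_w .
\]
The Schubert sections of $X$ are $X_a=X\cap\prod_i\bP(L_i)$, for general subspaces $L_i\subseteq\C^{r+1}$ of dimension $a_i+1$. If $|a|=\ell(w)$, then $X_a$ consists of $[\xx^a]\mfS_w$ points. As in Remark~\ref{rem:mf}, every nonempty section contains a nonempty finite section. So $X_a\neq\emptyset$ if and only if $a\in\cP_w$.

\begin{lemma}\label{lem:components}
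For $a\in\cP_w$, the section $X_a$ has exactly $m_a$ irreducible components.
\end{lemma}

\begin{proof}
For $J\subseteq[n]$, write $a(J)=\sum_{j\in J}a_j$ and $\rho(J)=\min\{b(J)\mid b\in\supp(\mfS_w)\}$. We use two facts from \cite{FMS}.

First, $\supp(\mfS_w)$ is the set of lattice points of an integral generalized permutahedron. So $\rho$ is supermodular, and $\cP_w$ consists of the integer vectors $a$ with $a(J)\geq\rho(J)$ for all $J$. The sets $J$ attaining equality are closed under union, and the largest of them is $I:=I(a)$.

Second, $\mfS_w$ is the dual character of a flagged Weyl module. This module is spanned by weight vectors indexed by choices of one basis in each of a list of matroids, and the Newton polytope of $\mfS_w$ is the Minkowski sum of their base polytopes. A vertex of a Minkowski sum has a unique decomposition. So the coefficient of $\mfS_w$ at each vertex is $1$.

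Let $X^J$ be the projection of $X$ to the factors in $J$. It meets a general $\prod_{j\in J}\bP(L_j)$ exactly when $(\dim\bP(L_j))_{j\in J}$ dominates the restriction to $J$ of some $b\in\supp(\mfS_w)$. Hence $\codim X^J=\rho(J)$. In particular, $X^I\cap\prod_{i\in I}\bP(L_i)$ is a finite set of general points of $X^I$. Call its size $\gamma(a_I)$.

We claim that a general fiber $V$ of $X\to X^I$ is irreducible. Let $R$ be the coordinate ring of $\overline X$, and let $R_I$ be the subring generated by the entries in the rows in $I$. It is the ring of invariants of the torus scaling the other rows. Suppose that $\varphi\in\Frac R$ is algebraic over $\Frac R_I$. Then $z\varphi$ is integral over $R_I$ for some nonzero $z\in R_I$, so $z\varphi\in R$ by normality. The torus is connected and permutes the finitely many conjugates of $z\varphi$ in $R$, so it fixes $z\varphi$. Hence $z\varphi\in R_I$. Thus $\Frac R_I$ is algebraically closed in $\Frac R$, and the claim follows.

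For nonempty $J\subseteq[n]\smallsetminus I$, the maximality of $I$ gives
\[
\dim V^J=r|J|-\rho(I\cup J)+\rho(I)>r|J|-a(J)=\sum_{j\in J}\codim\bP(L_j),
\]
where $V^J$ is the projection of $V$. Under these strict inequalities, the intersection of the irreducible variety $V$ with a general product of linear spaces is nonempty and irreducible. This is O.~Debarre's Bertini theorem \cite[\S1]{Debarre}; it follows from the usual one by cutting with one hyperplane at a time, which preserves the inequalities. Therefore $X_a$ has $\gamma(a_I)$ components.

It remains to show that $\gamma(a_I)=m_a$. If $|b|=\ell(w)$ and $b(I)=\rho(I)$, then counting the points of $X_b$ fiber by fiber gives
\[
[\xx^b]\mfS_w=\gamma(b_I)\,\gamma'(b_{[n]\smallsetminus I}),
\]
where $\gamma'$ counts the points of the corresponding section of $V$. So every coefficient with $b_I=a_I$ is a multiple of $\gamma(a_I)$. Choose a vertex $b'$ of the Newton polytope with $b'(I)=\rho(I)$. Its coefficient is $1$, so $\gamma'(b'_{[n]\smallsetminus I})=1$. The vector that agrees with $a$ on $I$ and with $b'$ elsewhere then has coefficient exactly $\gamma(a_I)$.
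\end{proof}

M\"obius inversion on $\N^n$ is multiplication of generating functions by $\prod_i(1-x_i)$. So Lemma~\ref{lem:components} gives
\[
c_a^0=[\xx^a]\mfM_w .
\]
Since $r$ may be taken arbitrarily large, the inequalities in Theorem~\ref{thm:groth} follow from Theorem~\ref{thm:signs}. The criterion for equality is the equivalence of (c) and (d) in Theorem~\ref{thm:genus}. The multiplicity-free case follows from Remark~\ref{rem:mf}, and recovers the theorem of \cite{PS}.

Finally, suppose that $n=3$. We verify condition (a). The torus $T$ acts by conjugation on $U\cong\C^3$ with three pairwise independent weights, which span a lattice of rank $2$. So every irreducible closed $T$-stable subvariety of $U$ is either $U$ or an orbit closure. In particular, it is rational.

Let $C$ be a component of a one-dimensional section $X_a$, and put $L=L_1\times L_2\times L_3$. The closure $\widehat C$ of the cone over $C$ is a component of $\overline X\cap L$. By Kleiman transversality, a general point of $\widehat C$ lies in $U\Lambda$. Consider
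\[
E=\{(g,A)\in U\times L\mid A\in g\Lambda\},\qquad t\cdot(g,A)=(tgt^{-1},tA)\quad(t\in T).
\]
Some irreducible component $E'$ of $E$ dominates $\widehat C$. It is $T$-stable, so the closure $Z$ of its image in $U$ is $T$-stable, and hence rational. Over a dense open subset of $Z$, the space $E$ is a vector bundle. This bundle is irreducible and contains a dense subset of $E'$, so its closure is $E'$. Thus $E'$ is rational. It dominates $C$, so $C$ is rational by L\"uroth's theorem. This completes the proof of Theorem~\ref{thm:groth}. \qed

\section{Two examples}\label{sec:example}

Let $w=13524$, so that
\[
\mfS_w=s_{21}(x_1,x_2,x_3)=\sum_{i\neq j}x_i^2x_j+2x_1x_2x_3 .
\]
This polynomial is not multiplicity-free. We have $m_{(1,1,1)}=2$, and $m_a=1$ for every other $a\in\cP_w$. Label $\cP_w$ so that the labels weakly below $a$ sum to $m_a$. Up to permuting coordinates, the nonzero labels are
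\[
\begin{array}{c|cccccc}
a&(2,1,0)&(1,1,1)&(2,2,0)&(2,1,1)&(2,2,1)&(2,2,2)\\ \hline
[\xx^a]\mfM_w&1&2&-1&-3&2&-1
\end{array}
\]
For instance, the elements strictly below $(2,1,1)$ have labels $1$, $1$, and $2$, so its own label is $1-4=-3$. By Theorem~\ref{thm:groth}, these labels are the coefficients of $\mfG_w$. This agrees with the Schur expansion
\[
\mfG_w=s_{21}-s_{22}-2s_{211}+2s_{221}-s_{222}.
\]

Now let $w=124365$. Then
\[
\mfG_w=\Big(1-\prod_{i\leq3}(1-x_i)\Big)\Big(1-\prod_{i\leq5}(1-x_i)\Big),\qquad
\mfS_w=(x_1+x_2+x_3)(x_1+\dots+x_5).
\]
Take $a=(1,1,1,0,0)$. We have $m_a=1$, and the three elements of $\cP_w$ strictly below $a$ each have label $2$. So $[\xx^a]\mfM_w=-5$, whereas $[\xx^a]\mfG_w=-6$. Here $X_a$ is the intersection of two divisors of type $(1,1,1)$ in $(\bP^1)^3$, which is a curve of genus one. In the notation of Theorem~\ref{thm:signs}, the coefficient splits as $6=|c_a^0|+|c_a^1|=5+1$.

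\begin{thebibliography}{CCMM22}

\bibitem[Bri01]{Brion01}
M.~Brion, \emph{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. \textbf{76} (2001), 263--299.

\bibitem[Bri02]{Brion02}
M.~Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra \textbf{258} (2002), 137--159.

\bibitem[Bri03]{Brion03}
M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. \textbf{331} (2003), 13--23.

\bibitem[CCMM22]{CCMM}
F.~Castillo, Y.~Cid-Ruiz, F.~Mohammadi, and J.~Monta\~no, \emph{$K$-polynomials of multiplicity-free varieties}, arXiv:2212.13091.

\bibitem[Cid26]{CidRuiz}
Y.~Cid-Ruiz, \emph{On the support of double Grothendieck polynomials}, arXiv:2609.30675.

\bibitem[DK86]{DK}
V.~I. Danilov and A.~G. Khovanskii, \emph{Newton polyhedra and an algorithm for calculating Hodge--Deligne numbers}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{50} (1986), 925--945.

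\bibitem[Deb96]{Debarre}
O.~Debarre, \emph{Th\'eor\`emes de connexit\'e pour les produits d'espaces projectifs et les grassmanniennes}, Amer. J. Math. \textbf{118} (1996), 1347--1367.

\bibitem[Del74]{Deligne}
P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[EL23]{EL}
C.~Eur and M.~Larson, \emph{$K$-theoretic positivity for matroids}, arXiv:2311.11996.

\bibitem[FMS18]{FMS}
A.~Fink, K.~M\'esz\'aros, and A.~St.~Dizier, \emph{Schubert polynomials as integer point transforms of generalized permutahedra}, Adv. Math. \textbf{332} (2018), 465--475.

\bibitem[Fuj90]{Fujita}
T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge University Press, 1990.

\bibitem[Ful92]{Fulton}
W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem[HY26]{HY}
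R.~Hodges and H.~Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem[Knu09]{Knutson}
A.~Knutson, \emph{Frobenius splitting and M\"obius inversion}, arXiv:0902.1930.

\bibitem[KM05]{KM}
A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. (2) \textbf{161} (2005), 1245--1318.

\bibitem[Kov99]{Kovacs}
S.~J. Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. \textbf{118} (1999), 123--133.

\bibitem[Lam26]{Lam}
T.~Lam, \emph{A combinatorial rule for Schubert multiplication}, arXiv:2612.22673.

\bibitem[Laz04]{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LS03]{LS}
P.~Littelmann and C.~S. Seshadri, \emph{A Pieri--Chevalley type formula for $K(G/B)$ and standard monomial theory}, Studies in memory of Issai Schur, Progr. Math. \textbf{210}, Birkh\"auser, 2003, 155--176.

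\bibitem[Mat00]{Mathieu}
O.~Mathieu, \emph{Positivity of some intersections in $K_0(G/B)$}, J. Pure Appl. Algebra \textbf{152} (2000), 231--243.

\bibitem[MSS25]{MSS}
K.~M\'esz\'aros, L.~Setiabrata, and A.~St.~Dizier, \emph{On the support of Grothendieck polynomials}, Ann. Comb. \textbf{29} (2025).

\bibitem[Pay13]{Payne}
S.~Payne, \emph{Boundary complexes and weight filtrations}, Michigan Math. J. \textbf{62} (2013), 293--322.

\bibitem[PS22]{PS}
O.~Pechenik and M.~Satriano, \emph{Proof of a conjectured M\"obius inversion formula for Grothendieck polynomials}, arXiv preprint, 2022.

\bibitem[PSt08]{PSt}
C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\end{thebibliography}

\end{document}
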